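# Convergent cluster expansions for quantum registers in random dipolar spin baths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gate fidelities of spin registers in diamond are predicted with the generalized cluster correlation expansion, whose accuracy is judged by comparison with small, exactly solvable baths. Here we prove error bounds that hold for baths of any size. We treat an arbitrary register under arbitrary pulses, surrounded by unpolarized impurities at Poisson-distributed positions in three dimensions, with dipolar couplings and no minimal distance between impurities. The customary product of cluster contributions can have an infinite configuration average at every even order. The corresponding sum converges geometrically in mean square when density times gate duration is small. With suitable scalar weights, it converges exponentially in the cluster size at every density and duration. The bounds cover the full density matrix and the distribution of fidelities over bath configurations. They depend neither on the bath volume nor on the dimension of the register.

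## I. Introduction

A nitrogen vacancy (NV) center and a few neighboring nuclear spins form a small quantum register. Its gates are limited by the other spins in the crystal, mainly $^{13}$C nuclei and substitutional nitrogen (P1) centers. These impurities sit at random positions and interact with each other. Predicting the performance of a register is therefore a disordered many-body problem.

The standard tools are cluster expansions [1], in particular the cluster correlation expansion (CCE) [2] and its generalization to the full central system (gCCE) [3]. Maile and Ankerhold [4] carried the gCCE over to pulsed registers of up to four spins and computed histograms of Bell- and GHZ-state fidelities. They checked the first two orders against exact diagonalization with nine impurities. Because the expansion divides by matrix elements that can vanish, they expanded only the fidelity for their largest register.

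Small denominators are a known difficulty in sparse dipolar baths [5]. Grouping strongly coupled spins reduces it [6], but recent work still finds a breakdown for relaxation [7] and a divergent third order in P1 baths [8]. The available convergence arguments for the CCE are perturbative estimates [2,5].

Rigorous cluster expansions exist for other dynamical problems. Wild and Alhambra treat interaction graphs of bounded degree and reach any fixed time by analytic continuation [9]. Lutz, Trivedi and Cirac treat all-to-all models with normalized couplings [10]. Huang, Wang and Wu allow long-range couplings if their absolute sum at each site, multiplied by the time, is small [11]. A random dipolar bath meets none of these conditions. Its couplings are unbounded at short distances and not absolutely summable at long distances.

In this work, we prove convergence for such baths. We combine cluster evolutions by inclusion and exclusion, as in concentration expansions of magnetic resonance [12] and in numerical linked-cluster expansions [13]. This prescription is old. The new results are its error bounds and a reweighted version that converges at all densities and times. To our knowledge, these are the first bounds for a cluster expansion in a Poisson dipolar bath that are uniform in the size of the bath.

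Section II defines the model and the expansion, and Sec. III introduces the two numbers that characterize the bath. Section IV presents the results, and Sec. V discusses their limits. The proofs of the two theorems are given in Apps. A–D.

## II. Theory and Methods

### A. Hamiltonian of register and bath

The register is any finite-dimensional system. Impurity $j$ sits at $\mathbf r_j$ in a bounded region $\Lambda\subset\mathbb R^3$ and carries a spin-$\frac12$ operator $\mathbf E_j$. It may also carry a finite internal space, such as the nuclear spin and the distortion axis of a P1 center. For a finite set $S$ of impurities and $\hbar=1$,

$$
H_S(t)=H_R(t)+\sum_{j\in S}\Big[h(\mathbf r_j,t)+\sum_\alpha V^\alpha(\mathbf r_j,t)E_j^\alpha\Big]+\sum_{i<j\in S}\mathbf E_i\cdot\mathsf D(\mathbf r_i-\mathbf r_j)\mathbf E_j .\tag{1}
$$

The term $h$ acts on impurity $j$ alone. The Hermitian operators $V^\alpha$ act on the register and need not be secular. All these terms are bounded and piecewise continuous in time. With $\mathbf n=\mathbf r/r$, the dipolar tensor is either the full one or its secular part,

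$$
\mathsf D(\mathbf r)=\gamma\,\frac{1-3\mathbf n\mathbf n^{\mathsf T}}{r^3}\qquad\text{or}\qquad \mathsf D(\mathbf r)=\gamma\,\frac{1-3n_z^2}{r^3}\,\mathrm{diag}\big(-\tfrac12,-\tfrac12,1\big).\tag{2}
$$

This includes the Hamiltonians of Ref. [4], and it allows the full hyperfine dynamics inside each P1 center.

### B. Register processes and their fidelity

A process of duration $T$ is generated by Eq. (1) together with any finite number of instantaneous pulses on the register. Let $U_S$ be its propagator. The register starts in a state $\rho_0$, and the bath is maximally mixed.

We write $\tau$ for the normalized trace over impurities and extend operators by the identity where needed. Define

$$
\varrho_S=U_S(\rho_0\otimes1)U_S^\dagger,\qquad \rho_S=\tau\varrho_S .
$$

Thus $\rho_S$ is the final state of the register when only the impurities in $S$ are present. We use the norm $\|O\|^2=\mathrm{tr}_R\,\tau(O^\dagger O)$, which is the Hilbert–Schmidt norm for register operators. The map $\tau$ is a contraction, and $\|\varrho_S\|\le1$. For a pure target state $\rho_p$ the fidelity is $F_S=\mathrm{tr}(\rho_p\rho_S)$.

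### C. Additive cluster expansion

Let $X$ be the whole bath, with $N$ impurities. The term of order $k$ and the truncation at order $K$ are

$$
\rho_k=\sum_{\substack{C\subset X\\|C|=k}}\ \sum_{S\subset C}(-1)^{k-|S|}\rho_S,\qquad \rho^{[K]}=\sum_{k\le K}\rho_k .\tag{3}
$$

Only evolutions with at most $K$ impurities enter, and nothing is divided. For $N>K$, collecting terms gives

$$
\rho^{[K]}=\sum_{|S|\le K}e_S\,\rho_S,\qquad e_S=(-1)^{K-|S|}\binom{N-|S|-1}{K-|S|}.
$$

The gCCE for the fidelity applies the same rule to $\ln F_S$,

$$
F^{[K]}_\times=\prod_{|S|\le K}F_S^{\,e_S}.\tag{4}
$$

Reference [4] evaluates this product for sampled basis states of the bath, with the longitudinal mean field of the spins outside $S$. We do not use such a mean field in Eq. (3).

The terms $\rho_k$ have the generating function

$$
\rho(u)=\sum_ku^k\rho_k=\tau\varrho(u),\qquad \varrho(u)=\sum_{S\subset X}u^{|S|}(1-u)^{N-|S|}\varrho_S .\tag{5}
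$$

For $0\le u\le1$, it describes a bath in which each impurity is kept with probability $u$. Our proofs bound it for complex $u$.

## III. Properties of the random bath

We take $X$ to be a Poisson process of density $\eta$ in $\Lambda$, which is the continuum model of a dilute crystal. The symbol $\mathbb E$ denotes the average over $X$. All bounds depend only on

$$
x=\eta\gamma T,\qquad y=\eta b^2T^2,\qquad b^2=\int_\Lambda\sup_t\sum_\alpha\|V^\alpha(\mathbf r,t)\|_{\rm op}^2\,d^3r .\tag{6}
$$

The number $x$ measures the interaction within the bath, and $y$ measures the mean-square coupling of the bath to the register. For a dipolar coupling to a shell $r_{\min}<r<r_{\max}$ around the register, $b^2$ stays bounded as $r_{\max}\to\infty$.

As examples, take the GHZ process of Ref. [4], with $T=50.2\,\mu$s, and a carbon density of $176\,{\rm nm}^{-3}$.

* For $^{13}$C, $\gamma\approx4.8\times10^{-5}\,{\rm nm}^3/\mu$s. An abundance of $0.02\%$ gives $x\approx8.5\times10^{-5}$.
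* For P1 centers, $\gamma\approx330\,{\rm nm}^3/\mu$s. An abundance of 200 ppb gives $x\approx0.6$.

## IV. Results

### A. Benchmark: an exactly solvable bath

We first show that the product (4) admits no general mean-square error bound. Take one qubit with $\rho_0=\rho_p=|+\rangle\langle+|$. Set $H_R=h=0$ and $\gamma=0$, and let the coupling be $g\,\sigma_zE_j^x/r_j^3$. Choose a shell in whose interior $\theta(\mathbf r)=gT/r^3$ takes the value $\pi$.

**Proposition 1.** *In this model $\mathbb E F_\times^{[K]}=\infty$ for every $\eta>0$ and every even $K\ge2$, with or without bath-state sampling.*

*Proof.* Direct evaluation gives $F_S=\frac12(1+\prod_{j\in S}\cos\theta_j)$. The value is the same for every $E^z$ basis state of the bath, and the longitudinal mean field vanishes.

The event $N=K+1$ has positive probability. On it, each single impurity has $e_S=-1$. Restrict $\theta_2,\dots,\theta_N$ to an interval on which $|\cos\theta|\le c<1$. All $F_S$ with $S\ne\{1\}$ then lie in $[\frac{1-c}2,1]$, so

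$$
F_\times^{[K]}\ge \frac{\rm const}{\cos^2(\theta_1/2)}.
$$

This is not integrable across $\theta_1=\pi$. Since $F_\times^{[K]}\ge0$ almost surely, its mean is infinite. ∎

### B. Dilute baths

The sum (3) obeys the following bounds for every process of Sec. II.

**Theorem 1.**

*(a) If $\varepsilon=2\times10^5\,[\,x+y/(K+1)\,]\le1$, then*

$$
\mathbb E\,\|\rho_X-\rho^{[K]}\|^2\le\varepsilon^{K+1}.\tag{7}
$$

*(b) If $R>1$ and $4000\,e\,xR\le1$, then for all $K$*

$$
\|\mathbb E(\rho_X-\rho^{[K]})\|\le \frac{e^{24eyR}}{R-1}\,R^{-K}.\tag{8}
$$

Whether these bounds tend to zero depends only on $x$. A stronger coupling to the register merely raises the order at which they become small. Local energies and the number of pulses do not enter.

For $\gamma=0$, Eq. (7) gives faster than exponential convergence at all times, also for relaxation. Part (b) applies whenever $x<1/(4000e)\approx9.2\times10^{-5}$, which includes the $0.02\%$ nuclear bath of Sec. III.

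The form $({\rm const}\cdot\eta/(K+1))^{K+1}$ of the bound at $\gamma=0$ cannot be improved in general. In the model of Sec. IV A, the error of the off-diagonal element equals $\frac12\prod_j(\cos\theta_j-1)$ when $N=K+1$. This event alone contributes

$$
\frac{e^{-\eta|\Lambda|}}{4\,(K+1)!}\Big[\eta\int_\Lambda(1-\cos\theta)^2\,d^3r\Big]^{K+1}
$$

to the mean-square error.

### C. Arbitrary densities and durations

For larger $x$, we multiply each order by a scalar weight. For $L>0$, let

$$
f(\zeta)=-\frac1L\ln\big[1-(1-e^{-L})\zeta\big],\qquad w_{K,k}=\sum_{n\le K}[\zeta^n]\,f(\zeta)^k ,\tag{9}
$$

where $[\zeta^n]$ extracts a Taylor coefficient. The weights lie in $[0,1]$, with $w_{K,0}=1$ and $w_{K,k}=0$ for $k>K$. The reweighted truncation is

$$
\tilde\rho^{[K]}=\sum_{k\le K}w_{K,k}\,\rho_k .
$$

**Theorem 2.** *There is an absolute constant $C$ with the following property. For any $x$ and $y$, put $M=1+\lfloor Cx^2\rfloor$ and $L=2\cdot4^{M+3}$. Then for all $K$*

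$$
\Big(\mathbb E\,\|\rho_X-\tilde\rho^{[K]}\|^2\Big)^{1/2}\le 2^{M(M+2)+1}\,e^{L+Cy}\,\big(1+\tfrac12e^{-L}\big)^{-K}.\tag{10}
$$

At fixed $x$ and $y$, clusters of size $O(\ln(1/\delta))$ therefore give accuracy $\delta$, however large the bath is. The weights depend on neither the register nor the pulses. The theorem covers all bath densities considered in Ref. [4].

Continuation by a change of variable is a known device [9,14]. What has to be proved here is that $\rho(u)$ is bounded in a complex neighborhood of $[0,1]$, with a neighborhood and a bound that do not depend on $\Lambda$.

### D. Fidelity histograms

Let $\Delta^2$ be the mean-square bound from Eq. (7) or Eq. (10), and let $\hat F$ be the fidelity computed from the corresponding truncation. Since $\|\rho_p\|=1$, we have $\mathbb E|F_X-\hat F|^2\le\Delta^2$. The exact and approximate histograms thus have Wasserstein-2 distance at most $\Delta$.

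By Chebyshev's inequality, the fraction of registers that reach a threshold $F_0$ satisfies, for every $\delta>0$,

$$
\Pr(\hat F\ge F_0+\delta)-\frac{\Delta^2}{\delta^2}\ \le\ \Pr(F_X\ge F_0)\ \le\ \Pr(\hat F\ge F_0-\delta)+\frac{\Delta^2}{\delta^2}.\tag{11}
$$

The same bounds hold for the entanglement fidelity of a gate, because adding an idle reference system to the register changes neither $x$ nor $y$.

## V. Discussion and Outlook

We have shown that small clusters determine the output of a driven register in a random dipolar bath, with an error that decreases exponentially in the cluster size and uniformly in the bath volume. Compared with Ref. [4], the validation on nine impurities is replaced by a proof for any number. The full density matrix is obtained for any register, and the fidelity histograms come with error bounds.

The constants are conservative, and the rate in Theorem 2 is doubly exponentially small in $x^2$. The theorems establish convergence, but they do not certify first- or second-order calculations at the parameters of Ref. [4]. They also assume an unpolarized bath without dissipation, and they do not cover expansions around a sampled mean field. We have performed no numerical tests.

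The bounds make no use of dynamical decoupling. Replacing $b$ by a coupling filtered by the pulse sequence would be a natural step toward useful error bars at low order.

## Appendix A: Partition of the bath into molecules

We first assign each impurity a ball whose size adapts to the local density. Fix a volume $v>0$. For a point $j$ of a configuration, let $n_j$ be the least integer $n\ge1$ such that the open ball of volume $8vn$ centered at $\mathbf r_j$ contains at most $n$ points. Call this ball $B_j^*$. By minimality, it contains exactly $n_j$ points.

Let $B_j$ be the concentric ball of half the radius, so that $|B_j|=vn_j$. Put $\chi_j=1_{B_j}/|B_j|$.

Join $i$ and $j$ if $\mathbf r_i\in B_j^*$ or $\mathbf r_j\in B_i^*$. A finite configuration $m$ with a connected graph is called a *molecule*, and $\mathcal T(m)=\bigcup_{j\in m}B_j^*$ is its *territory*. Two molecules are *compatible* if neither has a point in the territory of the other.

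Adding points cannot decrease $n_j$, and changing the configuration outside $B_j^*$ leaves $n_j$ unchanged. The connected components of a finite configuration are therefore pairwise compatible molecules. Conversely, pairwise compatible molecules are the components of their union and keep their balls. Finite configurations thus correspond one-to-one to compatible families of molecules.

**Lemma 1.**

*(i) In a compatible family, balls $B_i$ and $B_j$ from different molecules are disjoint. Every set $P$ of points of the family satisfies $\int(\sum_{j\in P}\chi_j)^2\le2|P|/v$.*

*(ii) $|\mathcal T(m)|\le216\,v|m|$.*

*(iii) Let $c_k$ be the Lebesgue measure of the set of $(\mathbf r_2,\dots,\mathbf r_k)$ for which $\{0,\mathbf r_2,\dots,\mathbf r_k\}$ is a molecule, divided by $(k-1)!$. Then $\sum_{k\ge1}c_kw^k\le2w$ for $w=1/(1250v)$.*

*Proof.* (i) If $B_i$ meets $B_j$ and $n_j\le n_i$, then $\mathbf r_j\in B_i^*$, so both points lie in one molecule. For given $i$ there are at most $n_i$ such $j$, and each has $\int\chi_i\chi_j\le1/(vn_i)$. Sum over $i$ and allow for both orderings of a pair.

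(ii) Vitali's covering lemma gives disjoint balls $B_j^*$ whose threefold dilates cover $\mathcal T(m)$. Each contains $n_j$ points of $m$, so their total volume is at most $8v|m|$.

(iii) We bound a count by a total probability, as is customary for lattice animals. Let $Y$ be a Poisson process on $\mathbb R^3$ of density $w_0=1/(224v)$. For a typical point, $n_j$ is distributed as the total size of a branching process with Poisson$(1/28)$ offspring. Its mean is $28/27$. A given position thus lies in $\mathcal T(Y)$ with probability at most $8vw_0\cdot\frac{28}{27}=\frac1{27}$.

Fix a molecule $m$ with $k$ points. The events $Y\cap\mathcal T(m)=\emptyset$ and $\mathbf r_j\notin\mathcal T(Y)$, for $j\in m$, are all decreasing in $Y$. Increasing or decreasing events of a Poisson process are positively correlated (Harris–FKG inequality [15]). With (ii), the process $Y$ is therefore compatible with $m$ with probability at least $p^k$, where

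$$
p=\tfrac{26}{27}\,e^{-27/28}>0.367 .
$$

In $Y\cup\{0\}$, at most one molecule contains the origin and is compatible with the remaining points. The Mecke formula [15] now gives $\sum_kc_kw_0^{k-1}p^k\le1$.

Since $2w<w_0p$ and $w_0<6w$, we obtain $\sum_kc_k(2w)^k\le6w$. As $c_1=1$, it follows that $\sum_{k\ge2}c_kw^k\le\frac14(6w-2w)=w$. ∎

## Appendix B: A bound for complex densities

We need a slightly more general model. Each impurity has a type $\kappa$ from a finite set and is *on* during a time interval $I_\kappa\subset[0,T]$. Its couplings to the register and to other impurities vanish at all other times. The dipolar tensor may be multiplied by a piecewise constant sign.

For complex densities $z_\kappa$, define

$$
\mathbb E_zG=e^{-|\Lambda|\sum_\kappa z_\kappa}\sum_{N\ge0}\frac1{N!}\sum_{\kappa_1,\dots,\kappa_N}\int_{\Lambda^N}G\,\prod_jz_{\kappa_j}\,d^3r_j .
$$

For $\lambda>0$, put

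$$
Z=\sum_\kappa|z_\kappa|e^{2\lambda|I_\kappa|},\qquad Z'=\sup_t\sum_{\kappa:\,t\in I_\kappa}|z_\kappa|e^{2\lambda|I_\kappa|}.
$$

**Proposition 2.** *If $\lambda\ge2000\,\gamma\sqrt{ZZ'}$, then $\|\mathbb E_z\rho_X\|\le\exp(12Z'b^2T/\lambda)$.*

The proof treats couplings inside molecules exactly and controls the others in a Hilbert-space norm. We may assume $Z>0$, and we set $v=1/(2500Z)$.

### 1. Reduction to an ideal gas

Let $\mu$ be the measure on molecules in $\Lambda$, with types, that has density $\prod_jz_{\kappa_j}/k!$ on $k$-tuples. Define $\bar\mu$ in the same way with $|z_\kappa|e^{2\lambda|I_\kappa|}$ in place of $z_\kappa$.

Put $\iota(m,m')=-1$ for incompatible molecules and $\iota(m,m')=0$ otherwise. Let $\omega(m_1,\dots,m_n)$ be the sum, over connected graphs on $n$ labeled vertices, of the product of $\iota$ along the edges.

We use the Kotecký–Preiss bound in the form of Ref. [16], Theorem 1. Suppose that $g\ge0$, $\int e^g\,d\bar\mu<\infty$, and $\int|\iota(m,m')|e^{g(m')}d\bar\mu(m')\le g(m)$ for all $m$. Then

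$$
\sum_{n\ge1}\frac1{(n-1)!}\int|\omega(m,m_2,\dots,m_n)|\,d\bar\mu(m_2)\cdots d\bar\mu(m_n)\le e^{g(m)}.\tag{B1}
$$

Take $g(m)=|m|\ln2$. Incompatibility means that a point of $m'$ lies in $\mathcal T(m)$ or that a point of $m$ lies in $\mathcal T(m')$. Integrating over translations of $m'$, Lemma 1 bounds the integral in the hypothesis by

$$
2\cdot216\,v|m|\sum_kc_k(2Z)^k\le1728\,vZ|m|<|m|\ln2 .
$$

So Eq. (B1) applies.

Call a tuple $\xi=(m_1,\dots,m_n)$ a *composite*, and let $|\xi|$ be its total number of impurities. Give composites the complex measure $\nu=\omega\,\mu^{\otimes n}/n!$, which is finite by Eq. (B1).

Single out the molecule that contains impurity $j$, and apply Eq. (B1) and Lemma 1(iii). For every function $\phi\ge0$ and every time, this gives

$$
\int d|\nu|(\xi)\,e^{2\lambda\sum_{i\in\xi}|I_{\kappa_i}|}\sum_{j\in\xi\ \rm on}\int\chi_j\phi\ \le\ \frac{Z'}Z\sum_kc_k(2Z)^k\int\phi\ \le\ 4Z'\int\phi .\tag{B2}
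$$

The same bound holds with $\phi(\mathbf r_j)$ in place of $\int\chi_j\phi$.

Define the ideal-gas average $\mathbb E_\nu G=e^{-\int d\nu}\sum_p\frac1{p!}\int G\,d\nu^{p}$. Suppose that $G$ is bounded and depends only on the unordered list of all molecules in the $p$ composites. Expanding $\prod_{i<j}(1+\iota_{ij})$ into graphs and sorting by connected components gives

$$
\sum_p\frac1{p!}\int G\,d\nu^p=\sum_n\frac1{n!}\int G\prod_{i<j}(1+\iota_{ij})\,d\mu^n .
$$

The right side is the sum over configurations. The case $G=1$ identifies the normalizations, and hence

$$
\mathbb E_\nu G=\mathbb E_zG.\tag{B3}
$$

In particular, the values of $G$ on incompatible lists do not matter.

### 2. Dynamics of an arbitrary list of molecules

We replace each point dipole by a uniformly magnetized ball, following the idea of Onsager and Griffiths [17]. Let $\mathcal D$ be the operator on $L^2(\mathbb R^3;\mathbb C^3)$ with Fourier multiplier

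$$
4\pi\gamma\big(\hat{\mathbf k}\hat{\mathbf k}^{\mathsf T}-\tfrac12\big)\qquad\text{or}\qquad4\pi\gamma\big(\hat k_z^2-\tfrac12\big)\,\mathrm{diag}\big(-\tfrac12,-\tfrac12,1\big),
$$

for the two cases of Eq. (2). Its norm is at most $2\pi\gamma$. Away from the origin its kernel is $\mathsf D$, whose entries are harmonic. For disjoint balls, the mean-value property therefore gives

$$
\langle\chi_i\mathbf e_\alpha,\mathcal D\chi_j\mathbf e_\beta\rangle=\mathsf D^{\alpha\beta}(\mathbf r_i-\mathbf r_j).\tag{B4}
$$

For an arbitrary list $Y$ of molecules, couple impurities of different molecules by the left side of Eq. (B4). By Lemma 1(i), this changes nothing if $Y$ is compatible.

Pass to the interaction picture with respect to the register Hamiltonian, the pulses and the full internal Hamiltonian of each molecule. This only rotates the final register state by a fixed unitary. The operator $E_j^\alpha(t)$ now acts on the molecule of $j$. It is traceless there and obeys

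$$
\tau\big(E_i^\alpha(t)E_j^\beta(t)\big)=\tfrac14\delta_{ij}\delta_{\alpha\beta}.
$$

All remaining couplings are bounded. Let $L_Y$ be $-i$ times the commutator with their sum.

Split the operators on each molecule into multiples of the identity and traceless operators. This splits the operators on the register and $Y$ into orthogonal sectors. Each sector is labeled by the set $\Gamma$ of molecules on which its operators are traceless. Let $\Pi_Y$ project onto the sectors for which $\Gamma$ is pairwise compatible.

The generator $\Pi_YL_Y\Pi_Y$ is anti-Hermitian. Call its propagator $\mathcal U_Y(t',t)$. For compatible $Y$ we have $\Pi_Y=1$, so Eq. (B3) gives, in the interaction picture,

$$
\mathbb E_z\rho_X=\mathbb E_\nu\,\tau\,\mathcal U_Y(T,0)\rho_0 .\tag{B5}
$$

### 3. Fock-space representation

Consider symmetric functions $\psi$ that assign to each tuple $S=(\xi_1,\dots,\xi_p)$ an operator on the register and $S$. Their norm is

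$$
\|\psi\|^2=\sum_p\frac1{p!}\int\|\psi(S)\|^2\,d|\nu|^p .
$$

Only finitely many $p$ will occur. Let $L_{\xi,S}$ be the part of $L_{S\cup\xi}$ that couples $\xi$ to the register or to $S$. Define

$$
\begin{aligned}
(L_0\psi)(S)&=L_S\psi(S),& (A_+\psi)(S)&=\sum_{\xi\in S}L_{\xi,S\setminus\xi}\,\psi(S\setminus\xi),\\
(a\psi)(S)&=\int\tau_\xi\,\psi(S,\xi)\,d\nu(\xi),& (A_-\psi)(S)&=\int\tau_\xi L_{\xi,S}\,\psi(S,\xi)\,d\nu(\xi).
\end{aligned}
$$

For a tuple $Y$ of composites, put $(\Sigma\psi)(Y)=\sum_{S\subset Y}\psi(S)$. A coupling that touches neither $S$ nor the register commutes with $\psi(S)$. Hence $L_Y\Sigma=\Sigma(L_0+A_+)$.

We also have

$$
[a,L_0]=A_-,\qquad[a,A_-]=0,\qquad[a,A_+]=0 .
$$

The first two identities hold because a partial trace annihilates commutators with operators that act only on the traced impurities. The third commutator is the $\xi$-integral of

$$
\tau_\xi L_{\xi,S}\psi(S)+\sum_{\xi'\in S}\tau_\xi\big(L_{\xi',(S\setminus\xi')\cup\xi}-L_{\xi',S\setminus\xi'}\big)\psi(S\setminus\xi',\xi).
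$$

The first term vanishes because $\tau_\xi E_j^\alpha=0$ for $j\in\xi$. In the sum, $\psi$ acts trivially on $\xi'$. Each term thus contains $\tau_\xi[E_j^\alpha,\psi]$ with $j\in\xi$, which is zero.

Put $J=\Sigma e^{-a}$, $\mathcal L=L_0+A_++A_-$ and $(\Pi\psi)(S)=\Pi_S\psi(S)$. Tracing out a composite either annihilates a sector or preserves its label $\Gamma$, so $a$ commutes with $\Pi$. Moreover, $\mathbb E_\nu\tau\Sigma\psi=(e^a\psi)(\emptyset)$. Altogether,

$$
L_YJ=J\mathcal L,\qquad\Pi_YJ=J\Pi,\qquad\mathbb E_\nu\,\tau J\psi=\psi(\emptyset).\tag{B6}
$$

Now replace $z$ by $sz$, with $|s|<1$. This replaces $\nu$ by $s^{|\xi|}\nu$ in $a$, $A_-$, $J$ and $\mathbb E_\nu$. We keep the original $|\nu|$ in the norm.

Let $P_n$ project onto the part of the range of $\Pi$ with at most $n$ impurities. Solve

$$
\dot\psi=P_n\mathcal LP_n\psi,
$$

starting from the function that equals $\rho_0$ at $S=\emptyset$ and vanishes elsewhere. This equation has a bounded generator.

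### 4. Norm estimate

We use a weight that decreases in time. Put

$$
\Phi_t(S)=\lambda\sum_{j\in S}\big|I_{\kappa_j}\cap[t,T]\big|,\qquad\varphi=e^{\Phi_t}\psi .
$$

Let $N_t(S)$ be the number of impurities in $S$ that are on, and write $\mathcal N=\langle\varphi,N_t\varphi\rangle$. Then $\dot\Phi_t=-\lambda N_t$.

The operator $L_0$ is anti-Hermitian and does not contribute to the growth of $\|\varphi\|$. Since $L_{\xi,S}$ is also anti-Hermitian, the terms $A_\pm$ give

$$
\frac12\frac d{dt}\|\varphi\|^2\le-\lambda\mathcal N+\sum_p\frac1{p!}\int d|\nu|^p(S)\int d|\nu|(\xi)\ 2e^{\Phi_t(\xi)}\,\|\varphi(S,\xi)\|\,\|L_{\xi,S}\varphi(S)\| .
$$

Only composites $\xi$ with an impurity that is on contribute. By the Cauchy–Schwarz inequality, the last term is at most $\sqrt{\mathcal N}\,Q$, where

$$
Q^2=\sum_p\frac1{p!}\int d|\nu|^p(S)\int d|\nu|(\xi)\ 4e^{2\Phi_t(\xi)}\,\|L_{\xi,S}\varphi(S)\|^2 .
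$$

Define the operator-valued field

$$
\mathcal M^\beta(\mathbf r)=\sum_{i\in S\ \rm on}\chi_i(\mathbf r)\,[E_i^\beta(t),\varphi(S)].
$$

The operators $E_j^\alpha(t)$ with $j\in\xi$ are orthogonal. Up to the sign of the dipolar coupling, which does not affect the bounds, this gives

$$
4\|L_{\xi,S}\varphi(S)\|^2=\sum_{j\in\xi\ \rm on}\ \sum_\alpha\Big\|[V^\alpha(\mathbf r_j,t),\varphi(S)]+\int\chi_j\,(\mathcal D\mathcal M)^\alpha\Big\|^2 .
$$

By the triangle inequality, $Q\le Q_R+Q_B$, where the two parts keep only the first or only the second term inside the norm.

For the register part, Eq. (B2) gives $Q_R^2\le16Z'b^2\|\varphi\|^2$.

For the bath part, Jensen's inequality gives $\|\int\chi_j(\mathcal D\mathcal M)^\alpha\|^2\le\int\chi_j\|(\mathcal D\mathcal M)^\alpha\|^2$. By Eq. (B2) and $\|\mathcal D\|\le2\pi\gamma$, the $\xi$-integral is then at most

$$
4Z'(2\pi\gamma)^2\sum_\beta\int\|\mathcal M^\beta\|^2 .
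$$

It remains to bound $\mathcal M$. The commutator with $E_i^\beta(t)$ annihilates the sector $\Gamma$ unless the molecule of $i$ belongs to $\Gamma$. In that case it preserves the sector. Also, $\sum_\beta\|[E_i^\beta,O]\|^2\le2\|O\|^2$, because the operators on a spin $\frac12$ carry total spin 0 or 1.

Every sector present in $\varphi$ is compatible. Lemma 1(i) therefore yields

$$
\sum_\beta\int\|\mathcal M^\beta\|^2\le2\sum_\Gamma\|\varphi_\Gamma(S)\|^2\int\Big(\sum_{i\in\Gamma\ \rm on}\chi_i\Big)^2\le\frac{4N_t(S)}v\,\|\varphi(S)\|^2 .
$$

With $v=1/(2500Z)$, we obtain

$$
Q_B\le400\pi\gamma\sqrt{ZZ'}\,\sqrt{\mathcal N}\le\tfrac23\lambda\sqrt{\mathcal N}.
$$

Combining the estimates and maximizing over $\mathcal N$ gives

$$
\frac12\frac d{dt}\|\varphi\|^2\le-\frac\lambda3\mathcal N+4b\sqrt{Z'\mathcal N}\,\|\varphi\|\le\frac{12Z'b^2}\lambda\,\|\varphi\|^2 .
$$

Since $\|\varphi(0)\|\le1$, it follows for all $n$ and $|s|<1$ that

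$$
\|\psi(T)(\emptyset)\|\le\exp(12Z'b^2T/\lambda).\tag{B7}
$$

### 5. Removal of the cutoff

Only $A_+$ can increase the number of impurities. Equation (B6) therefore gives

$$
\frac d{dt}\,\mathbb E_\nu\tau\,\mathcal U_Y(T,t)J\psi(t)=-\mathbb E_\nu\tau\,\mathcal U_Y(T,t)\,J(\Pi-P_n)A_+\psi(t).
$$

All terms are integrable. The couplings grow polynomially with the number of impurities, and $s^{|\xi|}\nu$ has exponential moments in $|\xi|$.

Each component of $(\Pi-P_n)A_+\psi$ contains more than $n$ impurities. Each impurity carries a factor $s$, whether it is integrated by $a$ or belongs to $Y$. The right side is thus $O(s^{n+1})$. Integrating over $t$ and using Eqs. (B5) and (B6), we find

$$
\psi(T)(\emptyset)=\mathbb E_{sz}\rho_X+O(s^{n+1}).
$$

Both $\psi(T)(\emptyset)$ and $\mathbb E_{sz}\rho_X$ are analytic in $|s|<1$ and bounded there independently of $n$. By the Schwarz lemma, their difference tends to zero as $n\to\infty$. So the bound (B7) holds for $\mathbb E_{sz}\rho_X$. Letting $s\to1$ proves Proposition 2. ∎

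## Appendix C: Proof of Theorem 1

**Part (b).** Equation (5) gives $\mathbb E\rho(u)=\mathbb E_{u\eta}\rho_X$, with a single type that is always on. Take $|u|=R$ and $\lambda=1/(2T)$, so that $Z=Z'=eR\eta$. The hypothesis of Proposition 2 becomes $4000exR\le1$, and its bound becomes $e^{24eyR}$. Cauchy's estimate gives $\|\mathbb E\rho_k\|\le e^{24eyR}R^{-k}$. Summing over $k>K$ proves Eq. (8).

**Part (a).** We write a squared norm as a forward and backward evolution:

$$
\langle\varrho_{S'},\varrho_S\rangle=\mathrm{tr}_R\Big[\rho_0\,\tau\big(U_{S'}^\dagger U_S\,\rho_0\,U_S^\dagger U_{S'}\big)\Big].\tag{C1}
$$

The product $U_{S'}^\dagger U_S$ is a process of duration $2T$, with the Hamiltonian reversed in its second half. Impurities in $S\cap S'$ are on throughout. Those in only one of the two sets are on during one half. Impurities that are never on drop out.

Insert Eq. (5) into $\mathbb E\|\varrho(u)\|^2$. The result is an average $\mathbb E_z$ of Eq. (C1) with three types, whose densities are

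$$
\eta|u|^2,\qquad\eta u(1-\bar u),\qquad\eta\bar u(1-u).
$$

For $|u|=R\ge1$ and $\lambda=1/(4T)$, we have $Z'\le Z\le(e+4\sqrt e)\eta R^2\le10\eta R^2$. If $8\times10^4xR^2\le1$, Proposition 2 gives

$$
\mathbb E\|\rho(u)\|^2\le\mathbb E\|\varrho(u)\|^2\le e^{960yR^2}.
$$

Averaging over the circle $|u|=R$ yields $\sum_kR^{2k}\,\mathbb E\|\rho_k\|^2\le e^{960yR^2}$.

The case $\varepsilon=0$ is trivial. Otherwise choose $R^2=2.5/\varepsilon$. Then $8\times10^4xR^2\le1$ and $960yR^2\le0.012(K+1)$. By the Cauchy–Schwarz inequality,

$$
\mathbb E\Big\|\sum_{k>K}\rho_k\Big\|^2\le e^{0.012(K+1)}\sum_{k>K}R^{-2k}\le\frac{(0.4\,e^{0.012}\varepsilon)^{K+1}}{0.6}\le\varepsilon^{K+1}.\qquad∎
$$

## Appendix D: Proof of Theorem 2

The idea is to shorten the memory of the bath until Proposition 2 applies. Unitarity and interpolation then take us back to the true bath.

### 1. Refreshing the bath

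Let $\mathcal H_\eta$ be the Hilbert space of operator-valued functions $O(X)$ with squared norm $\mathbb E\|O(X)\|^2$ at density $\eta$.

For $0\le q\le1$, define a contraction $\mathcal P_q$ on $\mathcal H_\eta$ as follows. Keep each point of $X$ with probability $q$, and add an independent Poisson process of density $(1-q)\eta$. Evaluate $O$ on the result, trace out the added impurities, and average. This is an operator-valued version of Mehler's formula [15].

We claim that

$$
\mathcal P_q=\sum_{n\ge0}q^n\mathcal Q_n\tag{D1}
$$

with mutually orthogonal projections $\mathcal Q_n$. For bounded functions $g(\mathbf r)$ with values in the single-impurity operators, put

$$
\epsilon_g(X)=e^{-\eta\int\tau g}\bigotimes_{j\in X}\big(1+g(\mathbf r_j)\big).
$$

By polarization, these vectors times register operators span a dense subspace. Direct evaluation gives

$$
\langle\epsilon_g,\epsilon_{g'}\rangle=e^{\eta\int\tau(g^\dagger g')},\qquad\mathcal P_q\epsilon_g=\epsilon_{qg}.
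$$

Parts of different degree in $g$ are therefore orthogonal, and $\mathcal P_q$ multiplies the part of degree $n$ by $q^n$. This proves Eq. (D1).

Divide $[0,T]$ into $M$ equal slices. Let $\mathcal V_l$ be the unitary map that conjugates $O(X)$ with the propagator of slice $l$. For $0<u\le1$, let $\Theta_u:\mathcal H_{u\eta}\to\mathcal H_\eta$ average over keeping each point with probability $u$. It is a contraction by Jensen's inequality. Define

$$
\Psi(u,\mathbf q)=\Theta_u\,\mathcal P_{q_M}\mathcal V_M\cdots\mathcal P_{q_1}\mathcal V_1\,\rho_0 ,\tag{D2}
$$

where the operators $\mathcal P$ and $\mathcal V$ act in $\mathcal H_{u\eta}$. Then $\Psi(u,\mathbf 1)=\varrho(u)$.

Unrolling Eq. (D2) from the left gives an explicit description. Put $q_0=0$. Each impurity of $X$ is on during exactly the slices $i,\dots,M$ with weight

$$
p_i=u(1-q_{i-1})\,q_i\cdots q_M ,
$$

and is never on with weight $1-uq_M$. In addition, there are independent Poisson impurities that are traced out. Those that are on during exactly the slices $i,\dots,j$ have density

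$$
u\eta\,(1-q_{i-1})\,q_i\cdots q_{j-1}\,(1-q_j).
$$

This description extends $\Psi$ to an entire $\mathcal H_\eta$-valued function of $(u,\mathbf q)$. Indeed, on bounded sets $\|\Psi(X)\|$ grows at most exponentially with $|X|$.

### 2. A bound for short memory

Suppose that $|u|\le2$, $|q_M|\le e$, and $|q_l|\le1/e$ for $l<M$. As in Eq. (C1), the squared norm of $\Psi$ is an average $\mathbb E_z$ over a process of duration $2T$.

The two copies of $\Psi$ share $X$ and have separate added impurities. An impurity of $X$ that is on in both copies has density $\eta p_i\bar p_{i'}$, and it is on during a single interval containing the turning point.

By the formulas above, a type that is on for $k\ge1$ slices has density at most ${\rm const}\cdot\eta e^{-k}$ in modulus. Each interval belongs to at most two types. There are at most $2M$ intervals of $k$ slices, and at most $k$ of them contain a given slice.

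Take $\lambda=M/(4T)$, so that $e^{2\lambda|I|}=e^{k/2}$. Summing over $k$ gives, with an absolute constant $C_0$,

$$
Z\le C_0M\eta,\qquad Z'\le C_0\eta .
$$

Proposition 2 applies if $M\ge(8000C_0x)^2$, and it bounds the squared norm by $e^{96C_0y}$. With $C=\max\{(8000C_0)^2,48C_0\}$ and $M$ as in Theorem 2, we obtain

$$
\|\Psi(u,\mathbf q)\|_{\mathcal H_\eta}\le e^{Cy}.\tag{D3}
$$

The same proof, with the same $\lambda$, applies to the first $l$ slices alone and to any smaller density. In that case $q_l$ is the variable that may have modulus $e$.

### 3. Interpolation

Expand $\Psi=\sum_{\mathbf n}\mathbf q^{\mathbf n}\Psi_{\mathbf n}(u)$, and write $|\mathbf n|=\sum_ln_l$. Cauchy's estimate and Eq. (D3) give

$$
\|\Psi_{\mathbf n}(u)\|\le e^{Cy+|\mathbf n|}\qquad(|u|\le2).\tag{D4}
$$

For real $0<u\le1$, Eq. (D1) gives

$$
\Psi_{\mathbf n}(u)=\Theta_u\mathcal Q_{n_M}\mathcal V_M\cdots\mathcal Q_{n_1}\mathcal V_1\rho_0 .
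$$

All factors are contractions, so we may discard those to the left of $\mathcal Q_{n_l}$. Now apply Eq. (D3) for $l$ slices, at density $u\eta$ and without thinning. Cauchy's estimate gives, for each $l$,

$$
\|\Psi_{\mathbf n}(u)\|\le\exp\big(Cy+n_1+\dots+n_{l-1}-n_l\big).
$$

Take the geometric mean of these $M$ bounds with weights $2^{M-l}/(2^M-1)$. Each $n_l$ then has coefficient $-1/(2^M-1)$. With $\delta=2^{-M}$, and by continuity at $u=0$,

$$
\|\Psi_{\mathbf n}(u)\|\le e^{Cy-\delta|\mathbf n|}\qquad(0\le u\le1).\tag{D5}
$$

Substitute $u=(2+\zeta+\zeta^{-1})/4$. The circle $|\zeta|=1$ maps onto $[0,1]$, and the circle $|\zeta|=e$ maps into $|u|\le2$. Hadamard's three-circles theorem, applied to Eqs. (D4) and (D5), gives

$$
\|\Psi_{\mathbf n}(u)\|\le e^{Cy-\delta|\mathbf n|/2}\qquad\text{for }1\le|\zeta|\le e^{\delta/4}.
$$

The image of this annulus is the filled ellipse $|u|+|1-u|\le\cosh(\delta/4)$. It contains every point within distance $\delta^2/64=2/L$ of $[0,1]$. Summing over $\mathbf n$, we find for all such points

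$$
\|\varrho(u)\|_{\mathcal H_\eta}\le e^{Cy}\,(1-e^{-\delta/2})^{-M}\le2^{M(M+2)}e^{Cy}.\tag{D6}
$$

### 4. Resummation

The function $f$ of Eq. (9) satisfies $f(0)=0$ and $f(1)=1$. Put $R=1+\frac12e^{-L}$. For $|\zeta|\le R$, the argument of its logarithm has positive real part and modulus between $\frac12e^{-L}$ and 2. Hence

$$
-\frac{\ln2}L\le\mathrm{Re}\,f\le1+\frac{\ln2}L,\qquad|\mathrm{Im}\,f|\le\frac\pi{2L}.
$$

So $f(\zeta)$ lies within $2/L$ of $[0,1]$, and Eq. (D6) bounds $\rho(f(\zeta))$ on the whole disk.

The Taylor polynomial of degree $K$ of $\rho(f(\zeta))$, evaluated at $\zeta=1$, is $\tilde\rho^{[K]}$. The full series sums to $\rho(1)=\rho_X$. By Cauchy's estimate, the remainder has norm at most

$$
2^{M(M+2)}e^{Cy}\,\frac{R^{-K}}{R-1}.
$$

This is Eq. (10). ∎
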